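# Fundamental groups of symmetric curves of arbitrary even degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sextics of torus type with two type $\mathbf E_6$ singular points are the case $(a,b)=(3,2)$ of a series of symmetric plane curves $p^a=q^b$ of degree $2a$. We compute the fundamental groups of all curves of the series of degree greater than six, with no genericity assumption. For sextics, we find the structure of the group of $(2\mathbf E_6\oplus2\mathbf A_2)\oplus\mathbf A_3$ and disprove a conjecture of Degtyarev.

## 1. Introduction

### 1.1. Principal results

Fix coprime integers $a>b\ge1$ and put $e=a-b$. For $r,c,d\in\mathbb C$, let $B\subset\mathbb P^2$ be the closure of the affine curve
$$p^a=q^b,\qquad p=XY+c,\quad q=rXY+X+Y+d.\tag{1}$$
We call $B$ a *curve of type* $(a,b)$. It has degree $2a$ and two singular points at infinity, both of topological type $Y^a=Z^{2a-b}$. An affine singular point is *inner* if $p=q=0$ at this point, and *outer* otherwise. If $b$ is even, $B$ is of $(2,a)$-torus type.

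By [D2, §2.3] and an affine change of coordinates, the curves of type $(3,2)$ are precisely the sextics of torus type with at least two type $\mathbf E_6$ points. The main theorem of Degtyarev [D2], which extends results of Oka–Pho [OP] and Eyral–Oka [EO1], states that their group $\pi:=\pi_1(\mathbb P^2\smallsetminus B)$ is $\mathbb Z_2*\mathbb Z_3$, with the following exceptions:

- for $(3\mathbf E_6)\oplus\mathbf A_1$ and $(2\mathbf E_6\oplus2\mathbf A_2)\oplus2\mathbf A_1$, it is $G_0=\mathbb B_4/\sigma_2\sigma_1^2\sigma_2\sigma_3^2$;
- for $(2\mathbf E_6\oplus2\mathbf A_2)\oplus\mathbf A_3$, it is a group $G_3$ given by a presentation, see §4.2;
- for the two sextics with $(2\mathbf E_6\oplus\mathbf A_5)\oplus\mathbf A_2$, there are two groups $G_2'$, $G_2''$, later shown to be isomorphic by Artal and Cogolludo [AC].

We extend this theorem to the whole series.

**Theorem 1.1.1.** *Let $B$ be any curve of type $(a,b)\ne(2,1),(3,2)$. Then $\pi\cong\mathbb Z_2*\mathbb Z_a$ if $b$ is even, and $\pi\cong\mathbb Z_{2a}$ if $b$ is odd.*

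Both exclusions are necessary: type $(2,1)$ contains the three-cuspidal quartic, and type $(3,2)$ is described above. Type $(3,1)$ consists of sextics with two $\mathbf E_8$ points, whose groups are known, see [AD].

For *generic* members of the pencil spanned by $p^a$ and $q^b$, the group is given by a theorem of Cogolludo and Elduque [CE], which generalizes work of Oka [O]. The content of Theorem 1.1.1 lies in the special members, such as those with outer singularities. It is these members that produce the exceptional groups in degree six. For special members of other pencils, see [EO2].

Let $\tilde\pi=\pi_1(\mathbb C^2\smallsetminus B)$, let $C=\{u^a=v^b\}\subset\mathbb C^2$, and let $T=\pi_1(\mathbb C^2\smallsetminus C)\cong\langle s,t\mid s^a=t^b\rangle$. The map $(u,v)=(p,q)$ induces a homomorphism $\theta\colon\tilde\pi\to T$.

**Theorem 1.1.2.** *If $e\ge2$, then $\theta$ is an isomorphism. If $e=1$, $a\ge3$, and the outer singular points have total Milnor number $3$, then $\operatorname{Ker}\theta$ maps onto $(\mathbb Z_{a+1})^{2a-2}$. Such curves exist for each $a\ge3$.*

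We do not determine the affine groups for $e=1$. The last two theorems concern the exceptional sextics.

**Theorem 1.1.3.** *The kernel of the perturbation epimorphism $G_3\twoheadrightarrow G_0$ is $\mathbb Z^3$. The group $G_3$ has a finite index subgroup $\mathbb Z^3\times F$ with $F$ free. In particular, $G_3$ is linear and is not virtually free.*

**Theorem 1.1.4.** *For both sextics with the set of singularities $(2\mathbf E_6\oplus\mathbf A_5)\oplus\mathbf A_2$, the local fundamental group at the $\mathbf A_5$ point maps onto $\pi$.*

In [D2, §4.6], this is proved for one of the two curves, and the opposite is conjectured for the other.

### 1.2. Contents of the paper

In §2, we encode the braid monodromy of $B$ by a planar graph. This adapts the method of skeletons, developed for trigonal curves in [D1], to the trinomial equation $W^a=\lambda(1-W)^b$. Theorems 1.1.1 and 1.1.2 are proved in §3, and Theorems 1.1.3 and 1.1.4 in §4. No computer calculations are used. We write $g^h=h^{-1}gh$.

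## 2. The skeleton

### 2.1. The double covering

The map $(p,q)$ is the quotient by the symmetry $X\leftrightarrow Y$. It is ramified over the parabola
$$\Pi=\{(\tau^2+c,\ r\tau^2+2\tau+d)\}=\{D=0\},\qquad D=(v-r(u-c)-d)^2-4(u-c).$$
Taking the base point on the diagonal, we see that $\theta$ is onto. The outer singular points of $B$ lie over the tangency points of $\Pi$ and $C\smallsetminus0$. An $m$-fold intersection gives a point of type $\mathbf A_{m-1}$.

### 2.2. The skeleton

Put $Q=X^2+dX-c(rX+1)$, so that $Xq=(rX+1)p+Q$. On a vertical line $\ell_X$ with $X(rX+1)Q\ne0$, the function $W=-(rX+1)p/Q$ is an affine coordinate, and (1) becomes
$$\varphi(W):=\frac{W^a}{(1-W)^b}=\lambda(X):=(-1)^a\frac{(rX+1)^a}{X^bQ^e}.$$
Apart from its zeros and poles, $\varphi$ has a single critical point $W=a/e$, which is simple. Let $\lambda_0=\varphi(a/e)$. Perturb the segment $[0,\lambda_0]$ to an arc $I$ whose interior contains no critical values of $\lambda$.

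The *skeleton* of $B$ is the bipartite graph $\lambda^{-1}(I)\subset\mathbb P^1$. Its $\bullet$-vertices lie over $0$ and its $\times$-vertices over $\lambda_0$. A *corner* is the sector at a $\bullet$-vertex between an edge and the next one; "next" always means counterclockwise. A *region* is a component of the complement of the skeleton. Its *degree* is the number of its corners, and it equals the total order of the poles of $\lambda$ in the region.

There are at most two $\bullet$-vertices. One is $\infty$, of valency $e$ if $r\ne0$ and $a+e$ if $r=0$. The other is $P=-1/r$, of valency $a$ if $Q(P)\ne0$.

The $\times$-vertices of valency $m\ge2$ correspond to the outer points of type $\mathbf A_{m-1}$. (The lines $\ell_X$ excluded above are transversal to $B$ away from $p=q=0$.) If $\lambda$ has $\nu$ distinct zeros and poles, the Riemann–Hurwitz formula gives
$$\sum_{\times\text{-vertices}}(m-1)\le\nu-2\le3.\tag{2}$$

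### 2.3. The braid monodromy

Fix $R\gg0$ and let $\Omega=\{X\ne0,\ |Y|\ge\rho(X)\}$. Here $\rho\ge R$ is continuous, equals $R$ for $|X|\ge1$, and is so large that $|p|^a>|q|^b$ on $\Omega$. Take $(R,R)$ for the base point, and let $x,y$ be the counterclockwise circles $\{|X|=R,\,Y=R\}$ and $\{X=R,\,|Y|=R\}$. They generate $\pi_1(\Omega)=\mathbb Z^2$, whose image in $\tilde\pi$ is denoted by $\Lambda$. One has $\pi=\tilde\pi/xy$ and, by symmetry, $\theta(x)=\theta(y)$.

Let $X$ be a point of an edge. The points of $\ell_X\cap B$ are the tips of a star with $a$ rays, namely the $\varphi$-preimage of the part of $I$ between $0$ and $\lambda(X)$. Join the point $W\gg0$ of $\ell_X$ to the base point inside $\Omega$. Let $g_j$, $j\in\mathbb Z$, be the meridians that go from this point around the star to its successive tips, taken clockwise. Then
$$g_{j+1}\cdots g_{j+a}=y,\qquad g_{j+a}=g_j^y.\tag{3}$$
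These elements generate $\tilde\pi$ by the Zariski–van Kampen theorem, since $B$ has no vertical components.

The set $\varphi^{-1}(I)$ cuts the sphere into an *inner* disk, containing the pole $W=1$ of order $b$, and an *outer* disk, containing the pole $W=\infty$ of order $e$. Hence two tips collide as $\lambda\to\lambda_0$, and their rays enclose $b-1$ other rays. We choose the numbering so that $g_0,g_b$ is the colliding pair. The sequence $\mathbf g=(g_j)$ is the *state* of the edge. It is defined up to conjugation by $\Lambda$.

Let $\mathbf g[i]$ be the sequence $(g_{i+j})_j$. Define the sequence $\sigma\mathbf g$ by (3) and
$$(\sigma\mathbf g)_0=g_b,\qquad(\sigma\mathbf g)_j=g_j^{\,g_0^{-1}g_b}\ \ (0<j<b),\qquad(\sigma\mathbf g)_b=g_0^{g_b},\qquad(\sigma\mathbf g)_j=g_j\ \ (b<j<a).$$

**Lemma 2.3.1.** *Let $\mathbf g$ be the state of an edge.*

1. *The next edge at its $\bullet$-vertex has state $\mathbf g[1]$.*
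2. *The next edge at its $\times$-vertex has state $\sigma\mathbf g$. If this vertex has valency $m$, then $\sigma^m\mathbf g=\mathbf g$. Thus $g_0,g_b$ satisfy the braid relation of length $m$.*
3. *If the edge ends at $\infty$, then $g_{j+e}=g_j^x$ for all $j$.*
4. *Let the edge end at $P$, where $Q(P)\ne0$. Assume that $i$ steps about $P$ and $\epsilon=\pm1$ steps about the $\times$-vertex lead to the same edge, $0<i<a$. Assume also that the disk bounded by the two edges and containing the $i$ corners passed contains $l$ roots of $Q$, counted with multiplicity, and neither $0$ nor $\infty$. Then $\mathbf g[i]=(\sigma^\epsilon\mathbf g)^{y^l}$.*

*Proof.* (1) As $\lambda$ circles $0$, the star turns counterclockwise by one step.

(2) As $\lambda$ circles $\lambda_0$, the colliding points make a positive half twist. It takes $(g_0,g_b)$ to $(g_b,g_0^{g_b})$. It preserves the loops $g_0g_jg_0^{-1}$, $0<j<b$, and $g_j$, $b<j<a$, which can be chosen to avoid its support.

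(3) For $|X|\gg0$, the points of $\ell_X\cap B$ are $Y\approx X^{-e/a}$. Along $x$, they turn clockwise by $e$ steps.

(4) The path about $P$ followed by the inverse of the other path is a clockwise loop surrounding $l$ roots of $Q$, but not $0$ or $P$. Since $p=-WQ/(rX+1)$, the point $W\gg0$ traces the loop $y^{-l}$. ∎

### 2.4. Good edges

Let $G$ be either $\tilde\pi$ or $\pi$. An edge is *good* (in $G$) if its state satisfies $g_0=g_b$, and *bad* otherwise. The edges at one $\times$-vertex are all good or all bad, and an edge at a monovalent $\times$-vertex is good. By (2), *there are at most $2(\nu-2)\le6$ bad edges.*

**Lemma 2.4.1.** *If an edge at $\infty$ is good in $\tilde\pi$, then $\theta$ is an isomorphism. If it is good in $\pi$, then $\pi\cong\langle s,t\mid s^a=t^b,\ t^2=1\rangle$, which is the group in Theorem 1.1.1.*

*Proof.* By (3) and Lemma 2.3.1(3), the shift $g_j\mapsto g_{j+1}$ is the conjugation by an element of $\Lambda$, since $\gcd(a,e)=1$. Hence $g_{j+b}=g_j$ for all $j$ in the quotient $\pi^\circ=\tilde\pi/(g_0=g_b)$.

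In $\pi^\circ$, put $s=g_1\cdots g_b$ and $t=y$. Then $s^a=t^b$, and $t^i=s^jg_1$ whenever $ia=jb+1$, $i,j\ge0$. Thus $\pi^\circ$ is a quotient of $T$.

On the other hand, the line over a $\times$-vertex is mapped by $(p,q)$ to a simple tangent of $C$ at a smooth point. Hence $\theta(g_0)=\theta(g_b)$, and $\theta$ factors through $\pi^\circ$. The group $T$ is finitely generated and residually finite, hence Hopfian. Therefore both maps $T\twoheadrightarrow\pi^\circ\twoheadrightarrow T$ are bijective, and $x=y=t$ in $\pi^\circ$. Both statements follow. ∎

### 2.5. The symmetry

As $X$ moves in a region, avoiding the poles, $b$ points of $\ell_X\cap B$ stay in the inner disk and $e$ points stay in the outer one. Consider the corner following an edge with state $\mathbf g$. When $X$ enters this corner, the tip with meridian $g_b$ enters the inner disk and the tip with meridian $g_0$ enters the outer one. Thus $g_1,\dots,g_b$ is a basis for the inner disk. We call it the *inner basis* of the corner.

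**Lemma 2.5.1.** *Let $e=1$, and let $\mathbf g$ be the state of an edge at $\infty$. Let $\mathbf h$ be the state of an edge whose following corner lies in the region containing $X=0$. Then $\pi$ has an automorphism $\eta$ with $\eta(x)=x^{-1}$ and $\eta(g_0)=h_0$.*

*Proof.* Let $V=\{|Y|\ge R,\ |p|^a>|q|^b\}$. Each slice $Y=\mathrm{const}$ of $V$ is the exterior of a small disk about $X=0$, so $\pi_1(V)$ is generated by $x,y$. The curve $B\cap\{|Y|\ge R\}$ is connected and lies in $\partial V$. Hence its meridians joined to the base point inside $V$ form a single $\Lambda$-conjugacy class.

The symmetry $X\leftrightarrow Y$ interchanges $x$ and $y$ and takes $g_0$ into this class. The class also contains $h_0$. Indeed, move $X$ towards $0$ inside the region. The only point in the outer disk tends to $W=\infty$, and up to conjugation by a power of $y$ its meridian approaches it radially from outside, hence inside $V$. It remains to compose the symmetry with a conjugation by an element of $\Lambda$. ∎

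## 3. The fundamental group

### 3.1. Preliminaries

Let $(a,b)\ne(2,1),(3,2)$, so that $a+e\ge5$. We show that an edge at $\infty$ is good, in $\tilde\pi$ if $e\ge2$ and in $\pi$ if $e=1$.

If $r=0$, then $\nu\le4$, and at most four of the $a+e$ edges at $\infty$ are bad.

If $P$ is a simple root of $Q$, then $q=(rX+1)(Y+1/r)$. The line $\ell_P$ meets $B$ at a single point, at which $p,q$ are local coordinates. The local group at this point is $T$, and its image contains the generators in a nearby line $\ell_X$. Since $T$ is Hopfian, $\theta$ is an isomorphism and all edges are good.

From now on, we assume that $r\ne0$ and that either $Q(P)\ne0$ or $P$ is a double root of $Q$. In the latter case,
$$\lambda=\mathrm{const}\cdot(rX+1)^{b-e}/X^b,\tag{4}$$
and there are at most two bad edges.

### 3.2. The case $e\ge2$

Assume that all edges at $\infty$ are bad in $\tilde\pi$.

Suppose first that the component of $\infty$ in the skeleton has no other $\bullet$-vertex. This is necessarily so in case (4), where $e=2$. The component has $e$ edges and $v\le e/2$ $\times$-vertices. It cuts the sphere into $1+e-v\ge2$ disks, and all but at most one of them are regions of degree less than $e$.

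If $Q(P)\ne0$, such a region must contain the pole $0$. Hence there are just two disks, $e=2$, and $b=1$. In case (4), a region of degree one also forces $b=1$. Thus $(a,b)=(3,1)$ and the $\times$-vertex is bivalent. Then $g_j$ commutes with $g_{j\pm1}$, hence with $y=g_{j-1}g_jg_{j+1}$. So $g_{j+3}=g_j$, the group is abelian, and the conjugate elements $g_0,g_1$ are equal. This is a contradiction.

Now suppose that $P$ has valency $a$ and the skeleton is connected. The *class* of an edge is its state up to conjugation in $\tilde\pi$. The shift and $\sigma$ act on classes bijectively. All edges at $\infty$ have the same class $\iota$, and it is fixed by the shift.

If an edge at $P$ has class $\iota$, then all $a+e$ edges do. They are all bad, so $a+e=5$, as $a+e=6$ is impossible for coprime $a>e\ge2$. By (2), the $\times$-vertices have valencies $2$ and $3$. The braid relations of lengths $2$ and $3$ give $g_0=g_b$, a contradiction.

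So no edge at $P$ has class $\iota$, and $\sigma\iota\ne\iota$ by connectedness. Hence at least $e$ edges at $P$ have class $\sigma\iota$. The edges at $P$ of any given class form a coset of one subgroup of $\mathbb Z_a$. Its order $N$ is at least $e$ and divides $a$, so $N>e$. Since $e+N\le6$, we get $e=2$, $N=3$, and there are exactly five bad edges. They have only two classes, $\iota$ and $\sigma\iota$, which $\sigma$ must interchange. This is impossible, since one of their $\times$-vertices has odd valency.

### 3.3. The case $e=1$: the relations

We work in $\pi$, so that $y=x^{-1}$. In this subsection we allow $a=3$, except in case (4). Put $n=a+1$, so that $b\equiv-2\bmod n$. Let $\mathbf g$ be the state of the only edge $\varepsilon$ at $\infty$. Then
$$g_{j+1}=g_j^x,\qquad g_{j+n}=g_j,\qquad g_1\cdots g_{n-1}=x^{-1}.\tag{5}$$
Put $g=g_0$, $\kappa=x^2$, and $k=g_0^{-1}g_{-2}$. The element $x^n$ is central. *Our goal is to prove that $g_0=g_2$ for $n\ge5$.*

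We may assume that the $\times$-vertex of $\varepsilon$ has valency $m\ge2$. Then the skeleton is connected, and each pair $g_j,g_{j+2}$ satisfies the braid relation of length $m$.

Number the edges at $P$ counterclockwise so that edge $0$ is next to $\varepsilon$ at its $\times$-vertex. Let corner $j$ be the one following edge $j$. Edge $j$ has state $\mathbf h[j]$, where $\mathbf h=\sigma\mathbf g$:
$$h_0=g_{-2},\qquad h_j=g_j^k\quad(1\le j\le n-3),\qquad h_b=g_0^{g_{-2}}.$$
Edge $j$ is good if and only if $h_j=h_{j-1}^y$. The corner at $\infty$ and corner $0$ lie in one region $\Phi$. The skeleton is of *type I* if $\Phi$ contains the pole $X=0$, and of *type II* otherwise.

**Type I.** Lemma 2.5.1 gives an involutive automorphism $\delta\colon x\mapsto x^{-1}$, $g_j\mapsto g_{-j}$. Hence
$$g_{n-1}\cdots g_1=x,\qquad\text{equivalently,}\qquad A^a=x^n,\quad\text{where }A:=gx.\tag{6}$$

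Let $Q(P)\ne0$, and let $E\subset\{1,\dots,b\}$ be the set of corners outside $\Phi$. The other regions contain only roots of $Q$, so $|E|\le2$.

If $j<j'$ are consecutive corners of $\Phi$, then $h_{j'}=h_j^{y^{j'-j}}$. For $j'=j+1$, this holds because edge $j'$ has a monovalent $\times$-vertex. Otherwise, apply Lemma 2.3.1(4) to edge $j+1$, with $\epsilon=1$ and $i=l=j'-j-1$.

Thus $h_j=g_{-2-j}$ for all $j\in\{0,\dots,b\}\smallsetminus E$. For $1\le j\le n-3$, $j\notin E$, this reads
$$g_0g_jg_0^{-1}=g_{-2}\,g_{-2-j}\,g_{-2}^{-1}.\tag{$R_j$}$$

In case (4), the skeleton is a tree, $m=2$, and edges $1,\dots,n-4$ are good. So it is of type I, and $R_1,\dots,R_{n-4}$ hold.

Call $i\in E$ a *monogon* if its region has degree one. Two elements of $E$ are monogons unless they are adjacent, for otherwise their common region would separate $\Phi$. For a monogon, Lemma 2.3.1(4) with $\epsilon=-1$ gives
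$$\sigma(\mathbf h[i+1])=\mathbf h[i]^y.\tag{7}$$
Comparing the entries $1,\dots,b$, we find that *the conjugation by*
$$t_i=h_{i+1}\cdots h_{i+b}\,h_{i+1}=h_i^{-1}yh_{i+1}=h_{i+b}h_i^{-1}y\tag{8}$$
*permutes the inner basis cyclically:* $h_{i+1}\mapsto\dots\mapsto h_{i+b}\mapsto h_{i+1}$.

If $m=2$, then $b\notin E$. If $m\ge3$, the edges joining the $\times$-vertex of $\varepsilon$ to $P$ separate corner $b$ from corner $0$, so $b\in E$. If $m=4$, then $E$ consists of the two monogons $b-1$ and $b$.

**Type II.** The region $\Phi$ has degree two and contains both roots of $Q$. Corners $1,\dots,b$ lie in the only other region. Hence $m=3$ and edges $2,\dots,b$ are good. With $g_j'=g_j^{g_{j-2}}$, we obtain $h_j=g'_{-2-j}$ for $1\le j\le b$. In particular,
$$g_j^k=g'_{-2-j},\qquad1\le j\le n-3.\tag{9}$$

### 3.4. Type I: the principal lemma

**Lemma 3.4.1.** *If the skeleton is of type I, $n\ge5$, and $R_1,\dots,R_{n-4}$ hold, then $g_0=g_2$.*

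*Proof.* It suffices to prove this modulo the center. Indeed, then $g_j\equiv g_{-j}$, and (5), (6) show that $\kappa$ is central. We therefore work in $\operatorname{Aut}\pi$, acting on the right, and identify the elements of $\pi$ with inner automorphisms. In particular, $x^n=A^a=1$.

For $j\in\mathbb Z_a$, put $\delta_j=\delta^{A^j}$. Then $\delta_1=\delta^x$ acts by $g_j\mapsto g_{2-j}$, and $\kappa=\delta_0\delta_1$. Relation $R_j$ says that $\delta_1$ fixes $g_0g_{-j}g_0^{-1}$, so $g$ commutes with $\delta_1^{gx^j}$. By induction, $\delta_{j+1}=\delta_1^{gx^j}$ for $1\le j\le a-2$, and
$$[g,\delta_j]=1,\qquad\delta_j^x=\delta_{j+1}\qquad(j=0\ \text{ or }\ 2\le j\le a-2).$$

*The case $n\ge7$.* If $n\ge8$, then $\delta_4=\delta_2^\kappa\in\langle\delta_0,\delta_1,\delta_2\rangle$. If $n=7$, then $x=\kappa^4$, and $\delta_3=\delta_2^x$ lies in this subgroup. Conjugating by a power of $A$, in both cases we get $\delta_{a-1}\in\langle\delta_2,\dots,\delta_{a-2}\rangle$. So $g$ commutes with $\delta_{a-1}$. Since $\delta_{a-1}^{gx}=\delta$, we have $\delta_{a-1}=\delta^{x^{-1}}$. This automorphism takes $g_0$ to $g_{-2}$, whence $g_0=g_{-2}$.

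*The case $n=6$.* We have $(\delta_j\delta_{j+1})^3=1$ and $\delta_4=\delta_2^{\delta_0\delta_1}$, hence also $\delta_2=\delta_0^{\delta_3\delta_4}$. Conjugate the last relation by $g$, which fixes $\delta_0,\delta_2,\delta_3$ and takes $\delta_4$ to $\delta_0^{x^{-1}}=\delta_0\delta_1\delta_0$. Comparing the result with the original, we get
$$\delta_2^{\delta_4}=\delta_0^{\delta_3}=\delta_2^{\delta_0\delta_1\delta_0}=\delta_4^{\delta_0}=\delta_0^{\delta_4}.$$
So $\delta_2=\delta_0$. As $a=5$, all $\delta_j$ coincide and $\kappa=1$.

*The case $n=5$, $m=2$.* Relation $R_1$ reads $g_1^k=g_2$, where $k=g_3g_0^{-1}$. Since $[g_1,g_3]=[g_0,g_2]=1$, we get $g_1=g_2$.

*The case $n=5$, $m=3$.* Since $\delta_3=\delta^{xgx^2}$ and $\delta_3^A=\delta$, we have $xgx^2gx=x^{-1}gx^{-2}gx^{-1}$. After a shift of indices, this reads $g_3g_1=g_0g_2\kappa$. The right side commutes with $g_2$ by the braid relation. So $g_2$ commutes with $g_3g_1$ and, by the automorphism $g_j\mapsto g_{4-j}$, with $g_1g_3$.

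Hence $g_2$ commutes with $g_3^{-1}g_1=(g_1g_3)(g_3g_1)^{-1}$, and then with $g_1^2$ and $g_3^2$. Thus the four conjugates of $g_j$ by $g_{j\pm1}^{\pm1}$ are equal to one element $\tau_j$. Now $R_1$ says that $\tau_1=\tau_2$. So $\tau_1=\tau_3$, that is, $g_1^{g_2}=g_3^{g_2}$.

*The case $n=5$, $m=4$.* Put $\kappa_i=\delta_i\delta_{i+1}$ and $x_i=x^{A^i}=\kappa_i^3$. Then $\kappa_i^5=\kappa_0\kappa_1\kappa_2\kappa_3=1$. The conjugation by $x_i$ takes $\delta_i\delta_{i+2}$ to $\delta_{i+1}\delta_{i+3}$, so $\kappa_i^3\kappa_{i+1}\kappa_i^3=\kappa_{i+1}\kappa_{i+2}$. With $\alpha=\kappa_0$ and $\beta=\kappa_1$, the cases $i=0,1$ give
$$\kappa_2=\beta^{-1}\alpha^3\beta\alpha^3=\beta\alpha^{-1}\beta^2,\qquad\kappa_3=\alpha^2\beta^{-1}\alpha,\qquad\beta^3\alpha\beta^3=\alpha^2\beta^{-1}\alpha^2.\tag{10}$$

For the monogon $b$, relation (7) is $\sigma\mathbf h=\mathbf h[b]$. Its entry $1$ says that $h_0^{-1}h_b=(k^{-1})^{g_{-2}}$ commutes with $h_1$. Equivalently, $k$ commutes with $g_0g_1g_0^{-1}$. Together with $R_1$, this gives $g_0^2g_1g_0^{-2}=g_{-2}^2g_{-3}g_{-2}^{-2}$. As above, it follows that $g$ commutes with
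$$\zeta:=\delta_1^{g^2x}=\delta_3^{x_1^{-1}}=\delta_0^{\beta^{-1}}.$$
Hence $\zeta^x=\zeta^A=\delta_0^{x_2^{-1}}$, so $\delta_0$ commutes with $\beta^{-1}\alpha^3\kappa_2^{-2}$. Using (10), we compute
$$\beta^{-1}\alpha^3\kappa_2^{-2}=\beta^{-1}\alpha^3(\beta^3\alpha\beta^3)\beta^{-1}\alpha\beta^{-1}=\beta^{-2}(\alpha^2\beta^{-1}\alpha^2)\alpha^{-1}\beta^{-1}=(\beta\alpha)\beta^3(\beta\alpha)^{-1}.$$

The involution $\delta_1$ inverts $\alpha$ and $\beta$, and $\delta_0=\alpha\delta_1$. So $\beta$ commutes with $\delta_0^{\beta\alpha}=\delta_1\beta'\beta\alpha$, where $\beta'=\alpha\beta\alpha^{-1}$. This means that $(\beta^{-1})^{\beta'\beta}=\beta'$, that is, $w^\beta=w^2$ for $w=\beta\beta'$. As $\beta^5=1$, we get $w^{31}=1$. By (10), $\kappa_3=\beta^3\beta'^3$, which lies in $\langle w\rangle$. Since $\kappa_3^5=1$, we conclude that $\kappa_3=1$, so $\kappa=1$. ∎

The lemma settles case (4) and all skeletons with $E\subset\{b-1,b\}$, including those with $m=4$.

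### 3.5. Type I, $m=2$

Here $g_j$ commutes with $g_{j\pm2}$. We use two observations.

(a) Each of $R_2$ and $R_{n-4}$ gives $g_2=g_{-4}$, so that $\mathbf g$ has period $6$.

(b) If $i$ is a monogon, $i+1\notin E$, and $[g_0,g_i]=1$, then $g_0=g_{-2}$. Indeed, $t_i=h_i^{-1}g_{-2-i}\,y$ takes $h_b=g_0$ to $h_{b+1}=g_{-2}^y$. But $h_i$ commutes with $g_0$, and $g_{-2-i}$ commutes with $g_{-2}$.

Suppose that $\mathbf g$ has period $6$. If $6\nmid n$, then either the period divides $2$, or it equals $3$ and $\pi$ is abelian. So let $6\mid n$. Then the $g_j$ with indices of equal parity commute.

If $n\ge12$, each of $R_4$ and $R_6$ gives $g_0=g_{-2}$. Otherwise $E=\{4,6\}$, and (b) applies with $i=4$.

If $n=6$, then $R_2$ holds automatically, and by Lemma 3.4.1 it suffices to have $R_1$. Relation $R_3$ also suffices. Indeed, the substitution $g_j\mapsto g_{-j}^{-1}$, $x\mapsto x^{-1}$ turns it into $R_1$ and preserves (5) and the action of $\delta$, which is all that the lemma uses for $n=6$. The remaining case is $E=\{1,3\}$. Here $t_3=g_1h_3^{-1}y$ takes $h_5=g_3$ to $h_6=h_1^y$. Since $[g_1,g_3]=[h_1,h_3]=1$, we get $h_1=g_3$, which is $R_1$.

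By (a), it remains to treat $E=\{2,n-4\}$ with $n\ne6$. If $n\ge8$, then (b) applies with $i=2$. Otherwise $E=\{i,i+1\}$, where $(n,i)=(5,1)$ or $(7,2)$.

If corners $i$ and $i+1$ lie in one region, the $\times$-vertex of edge $i$ is bivalent. So $h_i=g_i^k$ commutes with $h_{i+b}=g_{i+1}$. This pair is conjugate to $(g_i,g_{i+1})$, hence $[g_j,g_{j+1}]=1$ for all $j$. For $n=5$ the group is abelian. For $n=7$, relation $R_1$ gives $g_1=g_4$, and all $g_j$ coincide.

If $i$ is a monogon, we use the cyclic symmetry of its inner basis. For $n=5$, the basis is $(h_2,g_0,g_2)$. Two of its elements commute, hence all three do. By (8) they commute with $t_1$, so they are equal. For $n=7$, the basis is $(h_3,g_1,g_0,g_4,g_3)$. From $[g_3,g_1]=1$ we get $[g_1,g_4]=1$. Shifting the indices gives $[g_0,g_4]=1$, and the cyclic symmetry then gives $[g_1,g_0]=1$. So $\pi$ is abelian.

### 3.6. Type I, $m=3$

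By Lemma 3.4.1, we may assume that $E$ consists of two monogons, $b$ and $i\le n-4$.

Let $n\ge8$. In cyclic order, the inner basis of corner $i$ is $g_{n-3},\dots,g_2,g_1,g_0^{g_{-2}}$. Hence $t_ix$ commutes with $g_2,\dots,g_{n-3}$ and takes $g_0^{g_{-2}}$ to $g_{-2}$. By $R_{n-3}$, each $g_j$ is a word in the four preceding elements. So $g_2,\dots,g_5$ generate $\pi$, the element $t_ix$ is central, and $g_0=g_{-2}$.

For $n\le7$ we also use (7) for the monogon $b$, which reads $\sigma^{-1}\mathbf g=\mathbf h[b]$. For $0<j<b$, one has $(\sigma^{-1}\mathbf g)_j=g_j^{\,g_{-2}g_0^{-1}}$. Replacing $j$ with $n-2-j$, we obtain
$$g_0^{-1}g_jg_0=g_{-2}^{-1}\,g_{-2-j}\,g_{-2},\qquad1\le j\le n-3,\quad j\ne n-3-i.\tag{$R_j^*$}$$

If $n=6$, then $R_2$ or $R_2^*$ holds. By the braid relations, either of them gives $g_0=g_{-2}$.

If $n=5$, or $n=7$ and $i\ne2$, both $R_2$ and $R_2^*$ hold. Put $\tau_j=g_jg_{j+2}g_j^{-1}$ and $\tau_j'=g_j^{-1}g_{j+2}g_j$. The two relations say that $\tau_j=\tau'_{j-4}$ and $\tau_j'=\tau_{j-4}$. Since $n$ is odd, all these elements coincide, and $\tau_0=\tau'_{-2}$ means that $g_2=g_{-2}$. Hence all $g_j$ coincide.

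If $n=7$ and $i=2$, put $c_j=g_0g_jg_0^{-1}$. Then $R_3$ and $R_4$ say that $c_3^\kappa=c_4$ and $c_4^\kappa=c_3$. Since $\kappa^7$ is central, $c_3=c_4$, so $g_3=g_4$.

### 3.7. Type II

Lemma 2.5.1, applied to corner $b$, gives an automorphism $\eta\colon x\mapsto x^{-1}$, $g_j\mapsto g'_{-j}$. Hence $g'_{-2}h_1\cdots h_b=x$, whereas $g_{-2}h_1\cdots h_b=x^{-1}$. It follows that $g_j'=\kappa g_j$, that is,
$$\kappa=g_jg_{j-2}g_j^{-2}=g_{j-2}^{-2}g_jg_{j-2},\qquad k^{-1}=g_{-2}\kappa g_{-2}^{-1}=\kappa g_0g_{-2}^{-1}.\tag{11}$$

Put $f_i=g_{2i}$. By the braid relation, $f_{i+1}=f_i^\kappa=f_{i-1}^{\,f_i^{-3}}$. Recall also that $f_i^2f_{i\pm1}f_i^2$ commutes with $f_{i\pm1}$. Relations (9) with $j=2$ and $j=n-4$ therefore give
$$f_1=(g'_{-2})^{f_0f_{-1}^{-1}}=f_0^{\,f_{-1}^2f_0f_{-1}^{-1}}=f_0^{\,f_{-1}^{-3}},\qquad f_{-2}=f_1^{\,f_0f_{-1}^{-1}f_0}=f_{-1}^{\,f_0^{-2}f_{-1}^{-1}f_0}=f_{-1}^{\,f_0^3}.$$
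So the conjugation by $f_0^{-3}$ acts as $f_{-2}\mapsto f_{-1}\mapsto f_1\mapsto f_2$. Its square takes $(f_{-2},f_{-1})$ to $(f_1,f_2)$. By (11) this square fixes $\kappa$, hence all $f_i$. Thus $f_{-2}=f_1$, and $\kappa^3$ is central. This settles $n=5$.

For $n\ge6$, relations (9) with $j=1,3$ give
$$\kappa^k=(g_3g_1g_3^{-2})^k=\eta(g_5g_3g_5^{-2})=\kappa^{-1}.$$
By (11), $k^3$ is central. Hence $\kappa=\kappa^{-1}$, and $\kappa=\kappa^3$ is central.

### 3.8. Proof of Theorems 1.1.1 and 1.1.2

Theorem 1.1.1 and the first statement of Theorem 1.1.2 follow from §§3.1–3.7 and Lemma 2.4.1.

Let $b=a-1\ge2$, and let the outer singular points have total Milnor number $3$. The function $u^a/v^b$ on the compactified parabola $\Pi$ has at most five zeros and poles. So it has at most three other critical points, counted with multiplicity, and by assumption three of them lie on $C$. It follows that $r\ne0$, that $\Pi$ misses the origin and meets each axis at two distinct points, and that $\Pi$ is transversal to all other curves $u^a=\mathrm{const}\cdot v^b$.

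The group $\mathbb C^*$ acts on $\mathbb C^2\smallsetminus C$ by $(u,v)\mapsto(w^bu,w^av)$. The universal covering of the quotient orbifold is a disk $\Delta$. The covering of $\mathbb C^2\smallsetminus C$ corresponding to the center of $T$ is a principal $\mathbb C^*$-bundle over $\Delta$. Complete it to a $\mathbb P^1$-bundle $S$, and let $\hat\Pi\subset S$ be the closure of the preimage of $\Pi$.

The curve $\hat\Pi$ misses the section $w=0$. It meets each fiber at $2a$ distinct points, except the fibers over the axis $v=0$. Near such a fiber, write $(u,v)=(\omega^{-b},\tau\omega^{-a})$, where $\omega=1/w$ and $\tau$ is a coordinate on $\Delta$. Then $\hat\Pi$ is given by
$$\bigl(\tau-r\omega+(rc-d)\omega^a\bigr)^2=4\omega^{a+1}-4c\,\omega^{2a}.$$
The fiber $\tau=0$ passes transversally through a singular point of type $\mathbf A_a$ at $\omega=0$, and its other intersections with $\hat\Pi$ are simple.

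By van Kampen's theorem, $\pi_1(S\smallsetminus\hat\Pi)$ is generated by $2a$ meridians with product $1$, subject only to braid relations of length $a+1$ between certain conjugates of them. Such relations hold for any two reflections in the generalized dihedral group $H_1(\Sigma;\mathbb Z_{a+1})\rtimes\mathbb Z_2$, where $\Sigma$ is the double covering of a generic fiber, of genus $a-1$. Hence $\pi_1(S\smallsetminus\hat\Pi)$ maps onto this group.

Passing to the ramified double covering, we conclude that the $\theta$-preimage of the center of $T$ maps onto $(\mathbb Z_{a+1})^{2a-2}$. This preimage is generated by $\operatorname{Ker}\theta$ and a lift of a small loop about $w=0$, and that loop has trivial image. So $\operatorname{Ker}\theta$ maps onto $(\mathbb Z_{a+1})^{2a-2}$.

For the existence, let $u=1+\tau+\frac16(2-a/b)\tau^2$, and let $v$ be the Taylor polynomial of degree two of $u^{a/b}$. The cubic term of $u^{a/b}$ vanishes, so this parabola has fourfold contact with $C$ at $(1,1)$. An affine change of $\tau$ and the action of $\mathbb C^*$ bring it to the form in §2.1. ∎

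## 4. The exceptional sextics

### 4.1. Preliminaries

Let $(a,b)=(3,2)$, so that $n=4$. For the sextics in Theorems 1.1.3 and 1.1.4, inequality (2) implies that $r\ne0$ and $Q(P)\ne0$. Thus the skeleton has four edges.

For the outer point $\mathbf A_3$, all four edges end at one $\times$-vertex. So $m=4$, and the skeleton is of type I. For $(2\mathbf E_6\oplus\mathbf A_5)\oplus\mathbf A_2$, the polynomial $Q$ has a double root, so there are no regions of degree one. Hence $m=3$, and the skeleton is either of type II or of type I with $E=\{1,2\}$.

Consider type I. Put $z=x^4$, $\kappa_i=\kappa^{A^i}$, and $\mu_i=\kappa^{g^i}$. By (5) and (6), $z$ is central, $A^3=z$, and $(A\kappa^{-1})^3=z^{-1}$. Hence $\kappa_i^2=z$ and $\kappa_0\kappa_1\kappa_2=z^2$. It follows that $[\kappa_0,\kappa_1]=z$, and then $z^2=[\kappa_0^2,\kappa_1]=1$.

Modulo $z$, the elements $1,\kappa_0,\kappa_1,\kappa_2$ form a Klein four-group, and
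$$\mu_{-1}=\kappa_2,\qquad\mu_0=\kappa_0,\qquad\mu_1=\kappa_1^x,\qquad g_2=g\mu_1\mu_0.$$
In particular, $\mu_i$ and $\mu_{i+1}$ are commuting involutions. Modulo $z$, the braid relations for $g,g_2$ of lengths $2$, $3$, and $4$ become, respectively,
$$\mu_2=\mu_0,\qquad\mu_3=\mu_0,\qquad\mu_4\mu_2=\mu_2\mu_0.\tag{12}$$

### 4.2. Proof of Theorem 1.1.3

According to [D2, §4.3], $G_3$ has generators $\alpha,\beta,\bar\beta$, where $\beta,\bar\beta$ are standard generators of the local group at the $\mathbf A_3$ point. With $\gamma=\bar\beta\beta\bar\beta^{-1}$ and $\bar\gamma=\beta\bar\beta\beta^{-1}$, the defining relations are
$$\alpha\beta\alpha=\beta\alpha\beta,\qquad\alpha\bar\beta\alpha=\bar\beta\alpha\bar\beta,\qquad(\beta\bar\beta)^2=(\bar\beta\beta)^2,$$
$$\beta\gamma^\alpha\beta^{-1}=\bar\beta\bar\gamma^\alpha\bar\beta^{-1},\qquad\alpha\bar\beta\bar\gamma\alpha\beta\gamma=1.$$
By [D2, §4.7], the map $(\beta,\alpha,\bar\beta)\mapsto(\sigma_1,\sigma_2,\sigma_3)$ identifies $G_3/[\beta,\bar\beta]$ with $G_0$. The pair $g_0,g_2$ also generates the local group, so the kernel $K$ is normally generated by $[g_0,g_2]$.

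*Upper bound.* We work modulo $z$. Put $\omega_0=\mu_{-1}\mu_1=\kappa_2\kappa_1^x$ and $\omega_i=\omega_0^{A^i}$. By (12), the image of $K$ is the normal closure of $\omega_0$.

The involution $\kappa_i$ commutes with $\omega_i$ and inverts the other two $\omega_j$. Also $\omega_0^x=\kappa_1^x\kappa_0\kappa_1=\omega_0^{-1}$. The last relation in (12) says that $\omega_0^g=\omega_0^{g^{-1}}$. Since $g=Ax^{-1}$, this gives $\omega_2^x=\omega_1^{-1}$, and hence $\omega_1^x=\omega_2$. Thus $\langle\omega_0,\omega_1,\omega_2\rangle$ is normal, and $\kappa_1^x$ acts on it in the same way as $\kappa_2$. So $\omega_0$ acts trivially, and this subgroup is abelian.

Next, $G_0$ maps to the unit quaternions by
$$\sigma_1\mapsto(1+\mathbf i)/\sqrt2,\qquad\sigma_2\mapsto(1+\mathbf j)/\sqrt2,\qquad\sigma_3\mapsto(1-\mathbf i)/\sqrt2.$$
In $G_0$, the element $k$ is conjugate to $(\sigma_1\sigma_3^{-1})^{\pm1}$, whose image has order $4$. Since $k^2\in\{1,z\}$, we have $z\notin K$. Therefore $K$ is an abelian group with three generators.

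*Lower bound.* Direct substitution shows that the isometries
$$\alpha(\xi)=(\xi_1,\xi_3+1,\xi_2),\qquad\beta(\xi)=(\xi_2+1,\xi_1,\xi_3),\qquad\bar\beta(\xi)=(-\xi_2-1,-\xi_1,\xi_3)$$
of $\mathbb R^3$ satisfy the five relations. Here $\gamma(\xi)=(\xi_2-1,\xi_1,\xi_3)$ and $\bar\gamma(\xi)=(1-\xi_2,-\xi_1,\xi_3)$, and both sides of the fourth relation are $\xi\mapsto(\xi_1,\xi_3,\xi_2-1)$.

The commutator $\beta\bar\beta\beta^{-1}\bar\beta^{-1}$ is the translation by $(2,0,0)$, and its conjugates generate $2\mathbb Z^3$. Hence $K\cong\mathbb Z^3$, and $G_3$ embeds into $G_0\times\operatorname{Isom}\mathbb R^3$.

Finally, in $G_0/z$ we have $\kappa_1^x=\kappa_2$, so the Klein group is normal. The quotient by it is generated by $x,A$ with $x^2=A^3=1$, and it maps onto the Hopfian group $\mathbb Z_2*\mathbb Z_3$. Thus $G_0$ has a finite normal subgroup with quotient $\mathbb Z_2*\mathbb Z_3$, and so $G_0$ is virtually free. It acts on $K$ through a finite group. The preimage of a free subgroup $F\subset G_0$ of finite index acting trivially on $K$ is $\mathbb Z^3\times F$. ∎

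### 4.3. Proof of Theorem 1.1.4

As $X$ tends to the double root of $Q$, the inner disk of $\ell_X$ shrinks to the $\mathbf A_5$ point. So it suffices to show that $\pi$ is generated by the inner basis of a corner of the region containing this root.

For type II, we take the basis $g_1,g_2$. Since $g_0^{-1}=g_1g_2x$, relation (9) with $j=1$ reads $g_2^{g_3g_2}=g_1^{g_3}$. Hence $g_1\in\langle g_2,g_3\rangle$, and any two consecutive $g_j$ generate $\pi$.

For type I, the inner basis of corner $1$ generates the subgroup $H=\langle g_0^{g_2},g_1\rangle$. Modulo $z$, the subgroup $M=\langle\mu_0,\mu_1,\mu_2\rangle$ is elementary abelian by (12). The element $g$ permutes its generators cyclically, while $x$ fixes $\mu_0$ and acts by
$$\mu_1\mapsto\mu_0\mu_2,\qquad\mu_2\mapsto\mu_0\mu_1.$$
So $M$ is normal, $\mu=\mu_0\mu_1\mu_2$ is central, and $x$ acts trivially on $M/\mu$.

Pass to $\pi/\langle z,\mu\rangle$. Modulo $M$ we have $g_j=g_{j+2}$, so $HM$ is the whole group. Thus $H$ contains an element $xv$ with $v\in M$, and hence contains $(xv)^2=\kappa$. As $M$ is abelian, $H$ contains all conjugates of $\kappa$, and these generate $M$. So $H$ maps onto $\pi/\langle z,\mu\rangle$.

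A subgroup that maps onto the quotient by a central subgroup contains the commutator subgroup. If it also contains a meridian, it is the whole group. Applying this first to $\langle\mu\rangle$ and then to $\langle z\rangle$, we get $H=\pi$. ∎

## References

[AD] A. Akyol, A. Degtyarev, *Geography of irreducible plane sextics*, arXiv:1406.1491.

[AC] E. Artal Bartolo, J. I. Cogolludo-Agustín, *Some open questions on arithmetic Zariski pairs*, arXiv:1506.05345.

[CE] J. I. Cogolludo-Agustín, E. Elduque, *The fundamental group of the complement of a generic fiber-type curve*, arXiv:2507.15814.

[D1] A. Degtyarev, *Zariski $k$-plets via dessins d'enfants*, arXiv:0710.0279.

[D2] A. Degtyarev, *Fundamental groups of symmetric sextics*, arXiv:0803.3219.

[EO1] C. Eyral, M. Oka, *Fundamental groups of the complements of certain plane non-tame torus sextics*, Topology Appl. **153** (2006), 1705–1721.

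[EO2] C. Eyral, M. Oka, *On the fundamental groups of non-generic $\mathbb R$-join-type curves*, arXiv:1307.4837.

[O] M. Oka, *On the fundamental group of the complement of certain plane curves*, J. Math. Soc. Japan **30** (1978), 579–597.

[OP] M. Oka, D. T. Pho, *Fundamental group of sextics of torus type*, Trends in Singularities, Birkhäuser, Basel, 2002, 151–180.
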